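\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\tO}{\widetilde O}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\out}{\K(k\text{-out})}
\newcommand{\eps}{\varepsilon}
\newcommand{\mn}{\medskip\noindent}

\begin{document}

\title{Perfect matchings in $k$-out hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that for each $r$ there is a $k$ for which the random $k$-out $r$-uniform hypergraph has a perfect matching with high probability. This was predicted by Devlin and Kahn, who proved the fractional relaxation. For large $r$ the least such $k$ is $\lceil \ee^{r-1}/r\rceil$, except that it may be larger by one when $\ee^{r-1}/r$ is exponentially close to an integer. The same results hold in the $r$-partite case. Along the way we reduce the $k$ known to suffice for a perfect fractional matching from $r^{\Theta(r)}$ to a polynomial in $r$.
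\end{abstract}

\section{Introduction}

An \emph{$r$-graph} is a collection of $r$-subsets (\emph{edges}) of a vertex set $V$. A \emph{matching} is a set of disjoint edges, and it is \emph{perfect} if it covers $V$. Shamir's Problem asks how many random edges on $n$ vertices are needed to produce a perfect matching. Johansson, Kahn and Vu \cite{JKV} showed that the answer is of order $n\log n$ (see \cite{FKNP} for a later, more general approach). Kahn \cite{Kahn} then showed that w.h.p.\footnote{\emph{With high probability}: with probability $1-o(1)$ as $n\to\infty$.}\ a perfect matching appears at the moment the last isolated vertex disappears.

Since the logarithm is due to isolated vertices, one expects $O(n)$ edges to suffice in models that have none. For random regular hypergraphs this was proved by Cooper, Frieze, Molloy and Reed \cite{CFMR}, who found the critical degree, which is about $\ee^{r-1}$; see also \cite{FP}. We are concerned with the other standard model of this kind.

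\begin{quote}
\textbf{The $k$-out model.} Each vertex of a host hypergraph $\K$ independently picks a uniformly random set of $k$ of the edges containing it, and $\out$ consists of all the edges picked.
\end{quote}

For us $\K$ is always either the complete $r$-graph on $n$ vertices or the complete $r$-partite $r$-graph with parts of size $n/r$. When $r=2$, taking $k=2$ gives a perfect matching w.h.p., by results of Frieze \cite{Frieze} and Walkup \cite{Walkup} respectively. Devlin and Kahn \cite{DK} introduced the model for general $r$. They predicted that for both hosts some constant $k=k(r)$ gives a perfect matching, noting that $k$ would have to be exponential in $r$ and that the prediction would imply the result of \cite{JKV} mentioned above. They proved the corresponding statements for perfect \emph{fractional} matchings, with $k=(2r^2)^r$ in the complete case and a somewhat larger $k$ in the partite case. We know of no later progress on either question.

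Here we prove their prediction and show that, for large $r$, the first moment bound is essentially exact.

\begin{theorem}\label{main}
There is an absolute constant $k_0$ such that the following hold for every $r\geq 2$ and both hosts, as $n\to\infty$ through multiples of $r$.
\begin{itemize}
\item[(a)] If $k\geq k_0$ and $k-k^{-1/12}\geq \ee^{r-1}/r$, then w.h.p.\ $\out$ has a perfect matching.
\item[(b)] If $k<\ee^{r-1}/r$, then w.h.p.\ it has none.
\end{itemize}
\end{theorem}

Thus the least $k$ giving a perfect matching w.h.p.\ is finite for every $r$. For large $r$ it is $\lceil \ee^{r-1}/r\rceil$ or $\lceil \ee^{r-1}/r\rceil+1$, and the second value can occur only if $\ee^{r-1}/r$ is less than $\ee^{-r/13}$ below an integer. We do not determine the least $k$ in that case, or for small $r$.

The first step of the proof also improves the two main theorems of \cite{DK} directly. (In the complete case the next statement does not need $r\mid n$.)

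\begin{theorem}\label{frac}
If $k\geq 10^{12}r^{14}$, then w.h.p.\ $\out$ has a perfect fractional matching, and each of its minimum weight fractional covers is constant (in the partite case, constant on each part).
\end{theorem}

We have not tried to optimize this bound. Theorem~\ref{frac} follows from a robust version, stated for a slight variant $H(\kappa)$ of the model in which $\kappa$ need not be an integer. (Definitions are in Section~\ref{prelim}.)

\begin{proposition}\label{loads}
If $k\geq 10^{12}r^{14}$ is an integer, then w.h.p.\ every balanced $b:V\to\mathbb R$ with $\|b-1\|_\infty\leq 1/(10r)$ is the load of some $x:H(k)\to[0,5/k]$.
\end{proposition}

Most of our work goes into the next assertion, which we then upgrade to Theorem~\ref{main}(a) using Bourgain's sharp threshold theorem \cite{Bourgain}.

\begin{proposition}\label{positive}
There is an absolute constant $d_0$ such that if $d=r\kappa\geq d_0$ and $\log d\geq r-1+d^{-1.09}$, then $H(\kappa)$ has a perfect matching with probability $\Omega(1)$.
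\end{proposition}

Like \cite{CFMR}, we use the second moment method, but the irregularity of the degrees forces us to weight the matchings. We cut the hypergraph into boundedly many independent pieces. In each we construct a random matching that covers every vertex with an exactly prescribed probability, and we take the second moment over \emph{random relabellings of the pieces}. The weights may then depend on each piece in an arbitrarily complicated way. The ideas of weighting solutions so as to balance marginals, and of conditioning on degrees, come from work on random $k$-SAT \cite{AP,CP}.

\mn\textbf{Outline.} Section~\ref{prelim} gives definitions and the easy proof of Theorem~\ref{main}(b). Proposition~\ref{loads} and Theorem~\ref{frac} are proved in Section~\ref{secfrac}. Section~\ref{seclemmas} contains two general lemmas, which are used in Section~\ref{secpositive} to prove Proposition~\ref{positive}. Section~\ref{secmain} completes the proof of Theorem~\ref{main}.

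\section{Preliminaries}\label{prelim}

We write $m=n/r$, and $\Delta$ for the common degree of the vertices of $\K$. Logarithms are natural, $\Ent$ is entropy, and $H_2$ is the binary entropy function. The symbols $O,\Omega,o$ refer to $n\to\infty$, and their implied constants may depend on all other parameters. The \emph{blocks} of $\K$ are its $r$ parts in the partite case; in the complete case $V$ is the only block.

The \emph{load} of an edge weighting $x$ is the function $\partial x(v)=\sum_{e\ni v}x_e$. A function on $V$ is \emph{balanced} if it has the same sum on every block, as all loads do. A \emph{perfect fractional matching} is an $x\geq0$ with $\partial x\equiv 1$. A \emph{fractional cover} is a $w:V\to[0,1]$ with $w(e):=\sum_{v\in e}w(v)\geq1$ for all edges $e$, and its \emph{weight} is $\sum_v w(v)$.

For real $\kappa\geq1$, define $H(\kappa)$ as follows. Each vertex $v$ draws $\lceil\kappa\rceil$ uniformly random edges of $\K$ containing $v$, and keeps the last of them only with probability $q=\kappa+1-\lceil\kappa\rceil$. All these choices are independent. We call $v$ the \emph{owner} of its edges, and the other vertices of such an edge its \emph{heads}. Edges are labelled by owner and index, so repeated edges count as distinct. For integer $k$ we can couple so that every edge of $H(k)$ is an edge of $\out$. It is therefore enough to prove Theorems~\ref{main}(a) and \ref{frac} for $H(k)$.

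Let $\Phi_j$ be the number of perfect matchings of the subgraph of $\K$ induced by a union of $j$ disjoint edges. This is $(rj)!/(j!\,r!^j)$ or $j!^{r-1}$, and in both cases Stirling's formula gives, uniformly in $0\le j\leq m$,
\begin{equation}\label{count}
\Phi_j\Delta^{-j}=\big(j/(\ee m)\big)^{(r-1)j}\,\ee^{o(n)}.
\end{equation}
Disjoint edges lie in $\out$ independently, each with probability at most $rk/\Delta$. So the expected number of perfect matchings is at most $(rk/\ee^{r-1})^m\ee^{o(n)}$, which proves Theorem~\ref{main}(b).

\section{Proofs of Proposition~\ref{loads} and Theorem~\ref{frac}}\label{secfrac}

In this section $k\geq 10^{12}r^{14}$ is an integer and $G=H(k)$. We need two properties of $G$, the first a variant of the expansion used in \cite{DK}.

\begin{lemma}\label{expand}
W.h.p.
\begin{itemize}
\item[(a)] if $X,Y\subseteq V$, $X\neq\emptyset$ and $|Y|\leq\min\{k|X|/20,\ n/(10r)^2\}$, then fewer than half of the edges owned by $X$ have a head in $Y$;
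\item[(b)] for every $g:V\to[0,1/k]$, the weighting $y_e=g(\text{owner of }e)$ satisfies $\|\partial y-\E\,\partial y\|_1\leq 2rn/\sqrt k$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), let $|X|=s$. We may assume that $t=|Y|$ is as large as permitted. Each of $\binom ns$ and $\binom nt$ is then at most $(\ee n/t)^{ks/20}$, and an edge has a head in $Y$ with probability at most $rt/n$. So the probability of a failure with $|X|=s$ is at most
\[
\left[(\ee n/t)^{1/10}(4rt/n)^{1/2}\right]^{ks}.
\]
The expression in brackets is always below $1/2$, and is $o(1)$ for fixed $s$. Hence the sum over $s$ is $o(1)$.

For (b), by convexity it is enough to bound $\sum_v\sigma_v(\partial y(v)-\E\,\partial y(v))$ for $g\in\{0,1/k\}^V$ and $\sigma\in\{\pm1\}^V$. The $kn$ edges make independent contributions to $\sum_v\sigma_v\partial y(v)$, each in $[-r/k,r/k]$. Hoeffding's inequality thus bounds the failure probability by $4^n\ee^{-2n}$.
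\end{proof}

For the rest of the section we assume that $G$ has these properties. The next lemma turns an approximation on average into a uniform one, using a peeling argument familiar from expander codes \cite{SS}.

\begin{lemma}\label{repair}
Let $b:V\to[0,2]$, $80r/k\leq\alpha\leq1$ and $\beta\leq\alpha^2/(800r^4)$. Suppose $y\geq0$ is a weighting of an $r$-graph on $V$ containing $G$, and
\[
\sum_v\big(|\partial y(v)-b(v)|-\alpha\big)_+\leq\beta n .
\]
Then there is a $y'$ with $0\leq y'\leq y+4/k$, $\|\partial y'-b\|_\infty\leq2\alpha$ and $\|y'-y\|_1\leq 5r\beta n/\alpha$.
\end{lemma}

\begin{proof}
By removing total weight at most $\beta n$ we can make the load at most $b+\alpha$ everywhere. This lowers the total load by at most $r\beta n$. So the set $X$ of vertices whose load is now below $b-2\alpha$ has size at most $2r\beta n/\alpha$.

Given a nonempty $X'\subseteq X$, let $Y$ be the set of vertices that are heads of more than $\alpha k/4$ edges of $G$ owned by $X'$. Then $|Y|\leq 4r|X'|/\alpha$, so Lemma~\ref{expand}(a) applies to $X'$ and $Y$. Hence some $v\in X'$ owns at least $k/2$ edges with no head in $Y$. Starting from $X'=X$, we repeatedly select these edges and delete $v$ from $X'$.

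In the end each vertex is a head of at most $\alpha k/4$ selected edges, as one sees by considering the first time such an edge is selected. For each $v\in X$, divide the amount by which its load falls short of $b(v)$ equally among its selected edges. This adds at most $4/k$ to any edge and at most $2|X|$ in total, and each vertex receives load at most $\alpha$ as a head.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{loads}]
Let $c=1/(10r)$. We first show that
\begin{equation}\label{step}
\begin{array}{c}
\text{for balanced $b$ with $\|b-1\|_\infty\leq 2c$, there is}\\
\text{a $y':G\to[0,5/k]$ with $\|\partial y'-b\|_\infty\leq c$.}
\end{array}
\end{equation}
Let $\bar b$ be the average of $b$, and let $g=(b-\bar b+\bar b/r)/k$, which takes values in $[0,1/k]$. Since $b$ is balanced, the weighting $y$ of Lemma~\ref{expand}(b) has
\[
\E\,\partial y(v)=kg(v)+(r-1)\bar b/r+O(1/n)=b(v)+O(1/n).
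\]
Lemma~\ref{repair}, with $\alpha=c/2$ and $\beta=3r/\sqrt k$, now gives \eqref{step}.

Let $b_0$ be as in the proposition. For $j\geq1$, obtain $y_j$ by applying \eqref{step} to $2b_{j-1}-1$, and set $b_j=2b_{j-1}-\partial y_j$. Then $b_j$ is again balanced and within $c$ of $1$, and $x=\sum_{j\geq1}2^{-j}y_j$ has load $b_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{frac}]
Taking $b\equiv1$ gives a perfect fractional matching, so a minimum weight fractional cover $w$ has weight $n/r$. For any $b=\partial x$ as in Proposition~\ref{loads},
\[
\sum_v b(v)(w(v)-1/r)=\sum_e x_e(w(e)-1)\geq0,
\]
with equality for $b\equiv1$. So $w-1/r$ is orthogonal to all balanced functions, and in particular is constant on each block.
\end{proof}

\section{Two lemmas}\label{seclemmas}

The first lemma rounds a light fractional matching with almost no loss of entropy. The procedure is the contention resolution scheme of \cite{EFGT}, applied to hypergraphs. By a \emph{path} we mean a sequence of distinct edges in which consecutive edges intersect. An edge $e$ is \emph{$R$-acyclic} if the edges on paths $e=e_0,\dots,e_j$ with $j\leq R$ have an acyclic vertex-edge incidence graph.

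\begin{lemma}\label{round}
Let $x\geq0$ be a weighting of an $r$-graph on $V$ with $\partial x\leq p\leq 1/(4r)$. There is a random matching $M$ with the following properties.
\begin{itemize}
\item[(a)] $\pr(e\in M)=x_e$ for all $e$.
\item[(b)] If $|a_e|\leq A$ for all $e$, then
\[
\log\E\exp\Big[\sum_e a_e(\mathbf 1_{e\in M}-x_e)\Big]\leq 4\ee^{2A}\sum_e x_ea_e^2 .
\]
\item[(c)] If all but $N_R$ edges are $R$-acyclic, then
\begin{multline*}
\Ent(M)+\sum_v(1-\partial x(v))\log(1-\partial x(v))\\
\geq\sum_e\Big[x_e\log\frac1{x_e}-(r-1)x_e+\frac{r-1-3rp}2\,x_e^2\Big]-(2rp)^Rn-N_R .
\end{multline*}
\end{itemize}
\end{lemma}

\begin{proof}
We process the edges in a fixed order. Call $e$ \emph{free} if it misses all earlier edges of $M$, and let $\varphi_e$ be the probability of this. Independently of everything else, declare $e$ \emph{active} with probability $y_e=x_e/\varphi_e$, and add it to $M$ if it is free and active. By induction $\varphi_e\geq1-rp$ and (a) holds. In particular $y_e\leq 2x_e$.

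\mn For (b), let $(Tf)(e)=\sum y_{e'}f(e')$, the sum being over $e'\neq e$ meeting $e$. The operator $T$ is self-adjoint on $\ell^2(y)$ and has row sums at most $2rp\leq1/2$. So $D=\sum_{j\geq0}T^j|a|$ satisfies $D\leq2A$ and $\sum y_eD_e^2\leq4\sum y_ea_e^2$.

Changing whether $e$ is active can affect a later edge $f$ only through a path from $e$ to $f$ whose edges other than $e$ are active and later than $e$. Thus, revealing the activities in order, the Doob martingale of $\sum_{e\in M}a_e$ has increments $c_e(\mathbf 1_{e\text{ active}}-y_e)$, where $c_e$ is determined by the past and $|c_e|\leq D_e$. The conditional exponential moment of such an increment is at most $\exp[y_eD_e^2\ee^{D_e}/2]$, and (b) follows.

\mn For (c), the chain rule gives $\Ent(M)=\sum_e\varphi_eH_2(y_e)$. Since $H_2(y)\geq y\log(1/y)+y-(1+y)y^2/2$, we have
\begin{equation}\label{ent1}
\varphi_eH_2(y_e)\geq x_e\log(1/x_e)+x_e\log\varphi_e+x_e-(1+3rp)x_e^2/2.
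\end{equation}
Let $s_{v,e}$ be the load at $v$ of the edges preceding $e$, and let $\psi_e=\prod_{v\in e}(1-s_{v,e})$. As $\log(1-s)$ has derivative at most $-1$,
\[
\sum_{e\ni v}x_e\log(1-s_{v,e})\geq\int_0^{\partial x(v)}\log(1-s)\,ds+\sum_{e\ni v}x_e^2/2 .
\]
Summing over $v$ gives
\begin{equation}\label{ent2}
\sum_ex_e\log\psi_e+\sum_v(1-\partial x(v))\log(1-\partial x(v))\geq\sum_e(-rx_e+rx_e^2/2).
\end{equation}

It remains to compare $\varphi_e$ with $\psi_e$. Suppose $e$ is $R$-acyclic. For $v\in e$, let $B_v$ consist of the edges on paths of at most $R$ edges that begin with an edge containing $v$ and do not use $e$. These sets are disjoint, so running the process on them separately (with the same activities) gives independent outcomes. The run on $B_v$ correctly decides whether $v$ is covered before $e$, unless there is a path of $R$ active edges starting at $v$. That has probability at most $(2rp)^R$, so $|\varphi_e-\psi_e|\leq2r(2rp)^R$.

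Since $\varphi_e,\psi_e\in[3/4,1]$ for all $e$ and $\sum x_e\leq pn/r$, we get $\sum_ex_e|\log(\varphi_e/\psi_e)|\leq(2rp)^Rn+N_R$. With \eqref{ent1} and \eqref{ent2}, this is (c).
\end{proof}

The second lemma is the basic second moment estimate.

\begin{lemma}\label{partition}
Fix $L$. Let $|W|=N$, and let $p_1,\dots,p_L\in[1/(2L),1/100]$ sum to $1$. Let $U_i,U_i'\subseteq W$ have size $p_iN$, and set
\[
z_i=|U_i\cap U_i'|/N-p_i^2,\qquad s=\sum_i|z_i| .
\]
Let $\pi_1,\dots,\pi_L$ be independent uniform permutations of $W$, and let $P$ be the probability that the sets $\pi_iU_i$ partition $W$. Then
\begin{equation}\label{logP}
\log P=N\sum_i(1-p_i)\log(1-p_i)+O(\log N),
\end{equation}
and the probability that $(\pi_iU_i)$ and $(\pi_iU_i')$ are both partitions is $O(P^2\ee^{4Ns^2})$. The implied constants depend only on $L$.
\end{lemma}

\begin{proof}
We have $P=\binom N{p_1N,\dots,p_LN}/\prod_i\binom N{p_iN}$, so \eqref{logP} follows from Stirling's formula.

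Give each point of $W$ two colors $\sigma,\sigma'$, all colors being independent with law $(p_i)$. Let $A_i$ be the event that each of the two colorings uses $i$ exactly $p_iN$ times. Let $B_i\subseteq A_i$ be the event that, in addition, exactly $|U_i\cap U_i'|$ points get $i$ twice. The pair $(\pi_iU_i,\pi_iU_i')$ is uniform among pairs of sets with the same sizes and intersection size, so the probability in question is
\begin{equation}\label{ratio}
P^2\,\frac{\pr(\bigcap B_i\mid\bigcap A_i)}{\prod\pr(B_i\mid A_i)} .
\end{equation}

Let $\phi_i(\sigma)$ be $1/p_i$ if $\sigma=i$ and $-1/(1-p_i)$ otherwise. Set $g_i=1+z_i\phi_i(\sigma)\phi_i(\sigma')$ and $\Gamma=\E\prod g_i$. Write $\pr_i$ and $\pr_*$ for the laws obtained by tilting the colors of every point by the densities $g_i$ and $\Gamma^{-1}\prod g_i$ respectively.

The event $B_i$ specifies the number of points in each of the four classes determined by $(\mathbf 1_{\sigma=i},\mathbf 1_{\sigma'=i})$. The density $g_i$ is chosen so that these numbers are the expectations under $\pr_i$. Hence $\pr_i(B_i)=\Omega(N^{-3/2})$. Moreover, the product of $g_i$ over all points is a positive constant on $B_i$, so
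\[
\frac{\pr(\bigcap B_i)}{\prod\pr(B_i)}=\Gamma^N\frac{\pr_*(\bigcap B_i)}{\prod\pr_i(B_i)} .
\]
(If $\Gamma=0$, then $\bigcap B_i$ is empty and there is nothing to prove.) Also $\pr(A_i)=O(1/N)$ and $\pr(\bigcap A_i)=\Omega(N^{1-L})$. Thus \eqref{ratio} is
\begin{equation}\label{ratio2}
O\Big(P^2\,\Gamma^N\,N^{(3L-2)/2}\,\pr_*\big(\textstyle\bigcap B_i\big)\Big).
\end{equation}

For $I\subseteq[L]$ we have $\E\prod_{i\in I}\phi_i=(1-|I|)\prod_{i\in I}(p_i-1)^{-1}$. Note that $s\leq\sum(p_i+p_i^2)\leq1.01$. So, with $u=s/0.99^2$,
\[
\Gamma=\sum_{I\subseteq[L]}(|I|-1)^2\prod_{i\in I}\frac{z_i}{(1-p_i)^2}\leq1+\sum_{j\geq2}\frac{(j-1)^2u^j}{j!}\leq1+u^2\ee^u\leq \ee^{3s^2}.
\]

If $s\geq N^{-1/3}$, the power of $N$ in \eqref{ratio2} is $O(\ee^{Ns^2})$ and we are done. Otherwise, under $\pr_*$ each pair of colors has probability $\Omega(1)$. The event $\bigcap B_i$ fixes the row sums, column sums and diagonal of the $L\times L$ table of color pairs. As $L\geq3$, these are $3L-2$ independent linear constraints on tables with total $N$. The standard concentration function bound for sums of i.i.d.\ vectors \cite{Esseen} then gives $\pr_*(\bigcap B_i)=O(N^{-(3L-2)/2})$.
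\end{proof}

\section{Proof of Proposition~\ref{positive}}\label{secpositive}

Let $H=H(\kappa)$, and set
\[
\ell=\log d,\qquad h=\ell-(r-1)\geq d^{-1.09},\qquad L=\lceil d^{1/10}\rceil .
\]
We assume throughout that $d$ exceeds a suitable absolute constant. We write $\tO(X)$ for a quantity of absolute value at most $\ell^CX$, with $C$ an absolute constant. Since $r\leq\ell+1$, this absorbs powers of $r$.

Split the $\lceil\kappa\rceil$ indices into $L$ nearly equal intervals. This splits $H$ into independent \emph{pieces} $H_i$, distributed as $H(\kappa_i)$, where $\sum\kappa_i=\kappa$ and $|\kappa_i-\kappa/L|\leq2$. Let $d_i=r\kappa_i$ and $\rho_i=d_i/d$, and write $\partial_i$ for loads in $H_i$. We use the following quantities.
\begin{itemize}
\item $D_i(v)$ is the degree of $v$ in $H_i$ if this is within $\ell\sqrt{d_i}$ of $d_i$, and is $\lfloor d_i\rfloor$ otherwise.
\item $D=\sum_iD_i$ and $\xi=D/d-1$. Thus $\xi=\tO(d^{-0.45})$ and $D_i/D=\rho_i(1+\tO(d^{-0.45}))$.
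\item $y_e=d^{-1}\prod_{u\in e}(1+\xi(u))^{-1}$ for $e\in H$.
\item The \emph{type} of $v$ consists of its block and $(D_1(v),\dots,D_L(v))$. The set of vertices of type $\theta$ is $V_\theta$, and $n_\theta=|V_\theta|$.
\item The \emph{pattern} of an edge is the multiset of types of its vertices. The possible patterns are all multisets of $r$ types (in the partite case, one from each block).
\end{itemize}
There are $O(1)$ types and patterns.

\mn\textbf{Preview.} The weighting $y$ is close to a perfect fractional matching in which $H_i$ carries a $D_i(v)/D(v)$ share of the load at $v$. We correct it so that the shares depend only on types, round it in each piece, and relabel the pieces by type-preserving permutations. The sharp constant comes from a cancellation: the entropy lost because $y$ is not constant is repaid, to leading order, by the quadratic term in Lemma~\ref{round}(c).

\begin{lemma}\label{local}
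W.h.p.
\begin{itemize}
\item[(a)] $|H|=(\kappa+o(1))n$, all but $o(n)$ edges are $40$-acyclic, and $n_\theta=(c_\theta+o(1))n$, where $c_\theta>0$ does not depend on the block of $\theta$;
\item[(b)] each $H_i$ has $\Omega(n)$ edges of each pattern whose vertices all have $H_i$-degree at most $d$;
\item[(c)] if $S$ is a union of sets $V_\theta$, then at most $3dr^3|S|^2/n$ edges meet $S$ more than once;
\item[(d)] the average over $e\in H$ of $(\sum_{u\in e}\xi(u))^2$ is at most $(r-1)/d+\tO(d^{-2})$;
\item[(e)] for each $i$, $\ \sum_v\big(\rho_i^{-1}|\partial_iy(v)-D_i(v)/D(v)|-d^{-0.8}\big)_+\leq d^{-10}n$.
\end{itemize}
\end{lemma}

\begin{proof}
The bounded-depth neighborhoods of one or two given vertices can be coupled w.h.p.\ with independent copies of the usual branching process. In it each vertex has its own edges and, for each $i$, is a head of a Poisson number, with mean $(r-1)\kappa_i$, of further edges of $H_i$. By Chebyshev's inequality this gives (a), and reduces the other assertions to estimates of expectations in the process. (The unbounded summands in (e) may be truncated, since degrees have bounded moments.)

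The degrees of the root in the different pieces are independent. The $i$th has mean $d_i$ and variance at most $(r-1)\kappa_i+1$. The vertices of a given edge have independent degree vectors, each of which can be coupled with a root's so that they differ in at most one coordinate, and by at most $1$. By Chernoff's bound, the $i$th degree is more than $\ell\sqrt{d_i}$ from $d_i$ with probability at most $\ee^{-\ell^2/4}$. So a vertex $u$ of a given edge satisfies
\begin{equation}\label{moments}
\E\,\xi(u)=\tO(1/d),\qquad\E\,\xi(u)^2\leq(r-1)\kappa/d^2+\tO(d^{-2}),
\end{equation}
which gives (d). Each pattern occurs with positive probability with all degrees in the stated windows, which gives (b).

Within the windows, consecutive Poisson probabilities have ratio $1+\tO(d^{-0.45})$. Hence each type is at most twice as likely for $u$ as for a root in the same block. The number of edges in (c) is therefore at most $(1+o(1))\kappa n\binom r2(2r|S|/n)^2$.

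For (e), condition on the numbers and labels of the edges at the root $v$, and suppose its $H_i$-degree is in the window. Then $\partial_iy(v)$ is $D_i(v)/D(v)$ times the average of the $D_i(v)$ independent variables $\prod_{u\in e\setminus\{v\}}(1+\xi(u))^{-1}$. Each of these is $1+\tO(d^{-0.45})$, and has mean $1+\tO(1/d)$ by \eqref{moments}. By Hoeffding's inequality, the summand in (e) is thus nonzero with probability at most $2\ee^{-\ell^2/4}$ in all. Its second moment is at most an absolute constant, so by Cauchy--Schwarz its mean is less than $d^{-11}$.
\end{proof}

Each $H_i$ contains a copy of $H(k_i)$, where $k_i=\lfloor\kappa_i\rfloor\geq10^{12}r^{14}$. Call $H$ \emph{good} if it is as in Lemma~\ref{local} and these copies are as in Lemma~\ref{expand}. This holds w.h.p., and for now we fix a good $H$.

\mn\textbf{Exact loads.} Choose numbers $p_{i\theta}=D_i/D+o(1)$ (the ratio evaluated on $V_\theta$) such that $\sum_ip_{i\theta}=1$, each $p_{i\theta}n_\theta$ is an integer, and for each $i$,
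\begin{equation}\label{lattice}
\text{the function $p_i$ equal to $p_{i\theta}$ on $V_\theta$ is balanced, with sum divisible by $r$.}
\end{equation}
This is possible by Lemma~\ref{local}(a): for $i<L$, round and then alter one of the integers $p_{i\theta}n_\theta$ in each block by $o(n)$; and let $p_L$ be what remains.

\begin{lemma}\label{weights}
For any fixed $K$ and large $n$, there is an $x:H\to[0,6r/d]$ such that $\partial_ix=p_i+K/\sqrt n$ for each $i$, each pattern has total weight $\Omega(n)$ in each piece, and
\begin{equation}\label{xlogx}
\sum_ex_e\log(1/x_e)\geq m\Big[\ell-\frac{r-1}{2d}-\tO(d^{-1.2})\Big].
\end{equation}
\end{lemma}

\begin{proof}
We work in one piece $H_i$. Let $b=(p_i+K/\sqrt n)/\rho_i$, which is balanced and within $1/(20r)$ of $1$. Let $\alpha=d^{-3/4}$ and $\eta=60r\alpha$. By Lemma~\ref{local}(e), we may apply Lemma~\ref{repair} to $y/\rho_i$ with $\beta=d^{-10}$. This gives a $y'$ with values in $[0,5/k_i]$ such that
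\[
\|\partial_iy'-b\|_\infty\leq2\alpha,\qquad\|y'-y/\rho_i\|_1\leq d^{-9}n .
\]
Let $\zeta$ be $d^{-10}$ on the edges described in Lemma~\ref{local}(b) and $0$ elsewhere. The function $(b-(1-\eta)\partial_iy'-\partial_i\zeta)/\eta$ is balanced and within $3\alpha/\eta=1/(20r)$ of $b$. By the proof of Proposition~\ref{loads}, it is the load of some $y''$ with values in $[0,5/k_i]$. On $H_i$ we set
\[
x=\rho_i\big((1-\eta)y'+\eta y''+\zeta\big).
\]

Only \eqref{xlogx} remains to be checked. Write $x_e=(1+\delta_e)/d$. Then $|\delta_e|\leq6r$ for all $e$, and for all but $d^{-5}n$ edges,
\[
\delta_e=-\sum_{u\in e}\xi(u)+\tO(d^{-3/4}).
\]
Since $\sum x_e=m+o(n)$, we have $\sum\delta_e=o(n)$. So, using $(1+\delta)\log(1+\delta)\leq\delta+\delta^2/2+|\delta|^3$ and Lemma~\ref{local}(d),
\[
\sum_ex_e\log(dx_e)\leq\frac{\kappa n}d\Big[\frac{r-1}{2d}+\tO(d^{-1.2})\Big].
\]
As $\kappa n/d=m$, this gives \eqref{xlogx}.
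\end{proof}

\mn\textbf{Random matchings in the pieces.} Let $M_i$ be independent matchings given by Lemma~\ref{round} for the restrictions of $x$ to the $H_i$, with $p=2/L$ and $R=40$. Let $P$ be the product over $\theta$ of the probabilities in \eqref{logP} for $W=V_\theta$ and $p_i=p_{i\theta}$. By Cauchy--Schwarz, $\sum x_e^2\geq m/d-o(n)$. So Lemma~\ref{round}(c), \eqref{logP} and \eqref{xlogx} give the promised cancellation:
\begin{equation}\label{entropy}
\sum_i\Ent(M_i)+\log P\geq m\big[h-\tO(d^{-1.1})\big].
\end{equation}

Let $\mathcal A_i$ be the set of matchings $M$ of $H_i$ such that
\begin{itemize}
\item[(i)] $\pr(M_i=M)\leq\exp[-\Ent(M_i)+d^{-3}n]$;
\item[(ii)] $0\leq|V(M)\cap V_\theta|-p_{i\theta}n_\theta\leq2K\sqrt n$ for each $\theta$;
\item[(iii)] the number of edges of $M$ of each pattern is within $n^{2/3}$ of the $x$-weight of that pattern in $H_i$.
\end{itemize}
Let $\gamma$ be the probability that $M_i$ satisfies (i). If $\gamma<1$, the matchings violating (i) contribute at most $\Ent(M_i)-d^{-3}n$ to the entropy. The others, of which there are at most $2^{|H|}$, contribute at most $\gamma|H|+1$. Hence $\gamma\geq d^{-4}$.

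By Lemma~\ref{round}(b), the counts in (ii) and (iii) have variance $O(n)$, with a constant not depending on $K$. The difference in (ii) has mean $Kn_\theta/\sqrt n$. So by Chebyshev's inequality we can fix $K$ such that $\pr(M_i\in\mathcal A_i)\geq d^{-4}/2$.

For $M\in\mathcal A_i$, \eqref{lattice} implies that the multiset of surplus types in (ii) can be split into patterns. By (iii), $M$ has $\Omega(n)$ edges of each pattern. We can therefore delete $O(\sqrt n)$ edges, by some fixed rule, to get a matching $M^*$ covering exactly $p_{i\theta}n_\theta$ vertices of each $V_\theta$.

Let $\mu_i$ be the law of $M_i^*$ given $M_i\in\mathcal A_i$. Each $M^*$ arises from $\ee^{o(n)}$ matchings $M$. So by (i) and \eqref{entropy}, every tuple $F=(F_1,\dots,F_L)$ of matchings satisfies
\begin{equation}\label{wmax}
w(F):=P^{-1}\prod_i\mu_i(F_i)\leq\ee^{-m(h-\eps)},\qquad\text{where }0<\eps=\tO(d^{-1.1}).
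\end{equation}

\mn\textbf{The second moment.} Given $H$ (good or not), let $\pi_1,\dots,\pi_L$ be independent uniform permutations of $V$ that preserve each $V_\theta$, and let $H'=\bigcup\pi_iH_i$. Conditioned on the types of all vertices, the pieces are independent and the law of each is invariant under such permutations. Hence \emph{$H'$ has the same law as $H$}. For good $H$ let
\[
Z=\sum_Fw(F)\,\mathbf 1\big\{\textstyle\bigcup\pi_iF_i\text{ is a perfect matching}\big\},
\]
and otherwise let $Z=0$. Then $\E Z=\pr(H\text{ is good})\to1$. Since $\pr(Z>0)\geq(\E Z)^2/\E Z^2$, it is enough to show that $\E Z^2=O(1)$.

Let $\tau=\ell^{-9}$. Call a pair $(F,F')$ \emph{close} if $\sum_i|V(F_i)\cap V(F_i')|>\tau n$. Write $Z^2=Z_1+Z_2$, where $Z_1$ is the contribution of the close pairs. The next two lemmas complete the proof of Proposition~\ref{positive}.

\begin{lemma}
$\E Z_1=o(1)$.
\end{lemma}

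\begin{proof}
Say that two perfect matchings \emph{agree} at $v$ if their edges at $v$ lie in the same piece. By \eqref{wmax}, and since $H'$ is distributed as $H$, $\E Z_1$ is at most $\ee^{-2m(h-\eps)}$ times the expected number of ordered pairs of perfect matchings of $H$ that agree at more than $\tau n$ vertices.

Each edge of $\K$ appears in $H$ with an expected number $d/\Delta$ of labels. So the expected number of pairs sharing exactly $j=\sigma m$ labelled edges is at most
\begin{equation}\label{pairs}
\Phi_m\binom mj\Phi_{m-j}(d/\Delta)^{2m-j}.
\end{equation}
By \eqref{count}, these pairs contribute at most $\exp[m\Psi(\sigma)+o(n)]$, where
\begin{align*}
\Psi(\sigma)&=2\eps-\sigma h+H_2(\sigma)+(r-1)(1-\sigma)\log(1-\sigma)\\
&\leq2\eps-\sigma\big[h+\log\sigma+(r-2)(1-\sigma)\big].
\end{align*}
The expression in brackets is concave. It equals $h$ at $\sigma=1$, and equals $\ell-1-(r-2)\tau^2+2\log\tau\geq1$ at $\sigma=\tau^2$. So for $\sigma\geq\tau^2$ we have $\Psi(\sigma)\leq2\eps-\tau^2d^{-1.09}<0$.

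For $\sigma<\tau^2$ we have $\Psi(\sigma)\leq2\eps+H_2(\tau^2)<\tau/2$, and we use the agreement condition. In the count \eqref{pairs}, each unshared edge of the second matching independently lies in $H_i$ with relative weight $\rho_i\leq2/L$. The fractions of these edges on which the matchings agree are thus independent $[0,1]$-valued variables with means at most $2/L$. Their sum must exceed $\tau m/2$, which by Chernoff's bound has probability at most $(4\ee/(L\tau))^{\tau m/2}\leq\ee^{-\tau m}$. So these terms are also exponentially small.
\end{proof}

\begin{lemma}
$\E[Z_2\mid H]=O(1)$, uniformly over good $H$.
\end{lemma}

\begin{proof}
Let $F_i,F_i'$ be independent samples from the $\mu_i$, and set
\[
z_{i\theta}=|V(F_i)\cap V(F_i')\cap V_\theta|/n_\theta-p_{i\theta}^2,\qquad s_\theta=\sum_i|z_{i\theta}|\leq2 .
\]
Applying Lemma~\ref{partition} to each $V_\theta$ gives
\begin{equation}\label{Z2}
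\E[Z_2\mid H]=O(1)\cdot\E\Big[\exp\Big(4\sum_\theta n_\theta s_\theta^2\Big)\mathbf 1\{(F,F')\text{ is not close}\}\Big].
\end{equation}
Fix $F'$, signs $\omega_{i\theta}\in\{\pm1\}$ and nonnegative integers $j_\theta$, and put $Q=\sum j_\theta^2$. Let $\mathcal E$ be the event that $(F,F')$ is not close, $\omega_{i\theta}z_{i\theta}\geq0$ for all $i,\theta$, and $\lfloor s_\theta\sqrt{n_\theta}\rfloor=j_\theta$ for all $\theta$. On $\mathcal E$ the exponential in \eqref{Z2} is $O(\ee^{8Q})$. Since there are $O(1)$ types, it suffices to show that
\begin{equation}\label{tail}
\pr(\mathcal E)=O(\ee^{-16Q}).
\end{equation}
We may assume $\mathcal E$ is nonempty.

For $v\in V_\theta$ let $\lambda_i(v)=20\,\omega_{i\theta}j_\theta/\sqrt{n_\theta}$. This is at most $40$ in absolute value, and is also $O(\sqrt{Q/n})$. For $e\in H_i$ let
\[
a_e^0=\sum_{v\in e\cap V(F_i')}\lambda_i(v).
\]
Since $\partial_ix=p_i+K/\sqrt n$ at \emph{every} vertex, on $\mathcal E$ we have
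\begin{equation}\label{deviation}
\sum_i\sum_{e\in H_i}a_e^0(\mathbf 1_{e\in F_i}-x_e)=20\sum_\theta j_\theta s_\theta\sqrt{n_\theta}+O(\sqrt Q)\geq20Q-O(\sqrt Q).
\end{equation}

Before applying Lemma~\ref{round}(b) we discard the edges on which $a^0$ may be large. Let $S$ be the union of the $V_\theta$ with $j_\theta/\sqrt{n_\theta}>1/r$, so that $|S|\leq r^2Q$. On $\mathcal E$ we have $\sum n_\theta s_\theta\leq\tau n+2n/L\leq2\tau n$, so also $|S|\leq2r\tau n$. Call an edge \emph{crowded} if it meets $S$ more than once. Let $a_e=0$ for crowded $e$, and $a_e=a_e^0$ otherwise. Then $|a_e|\leq60$.

By Lemma~\ref{local}(c), the crowded edges have total $x$-weight at most
\[
18r^4|S|^2/n\leq36r^7\tau Q\leq Q/(80r).
\]
Being crowded depends only on the pattern, and $Q=\Omega(n)$ if $S\neq\emptyset$. So by (iii), matchings $M_i\in\mathcal A_i$ contain at most $Q/(40r)$ crowded edges in all.

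Now write $F_i=M_i^*$. In \eqref{deviation}, replacing $F_i$ by $M_i$ costs $O(\sqrt Q)$. Replacing $a^0$ by $a$ then costs at most $2Q$, because $|a_e^0|\leq40r$. Thus $\mathcal E$ implies
\begin{equation}\label{deviation2}
\sum_i\sum_{e\in H_i}a_e(\mathbf 1_{e\in M_i}-x_e)\geq17Q-O(1).
\end{equation}
On the other hand, since $\sum_i|V(F_i')\cap V_\theta|=n_\theta$,
\[
\sum_ex_ea_e^2\leq r\sum_i\sum_{v\in V(F_i')}\partial_ix(v)\lambda_i(v)^2\leq\frac{800\,r}L\,Q\leq\frac Q{4\ee^{120}} .
\]
By Lemma~\ref{round}(b) and Markov's inequality, the unconditioned $M_i$ satisfy \eqref{deviation2} with probability $O(\ee^{-16Q})$. Conditioning on the events $M_i\in\mathcal A_i$ multiplies this by $O(1)$, and \eqref{tail} follows.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{secmain}

Let $f$ be a $\{0,1\}$-valued function of independent variables $X_v$. The \emph{influence} of $v$ is the probability that resampling $X_v$ changes $f$. We use Bourgain's theorem \cite{Bourgain} in its form for general product spaces. See \cite[Section~10.5]{OD}, where the lower bound on the variance of $f$ is given a particular value that plays no role in the proof.

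\begin{theorem}[Bourgain]\label{bourgain}
For all $C,\delta>0$ there are $C',\gamma>0$ with the following property. Let $f$ be a $\{0,1\}$-valued function of finitely many i.i.d.\ finite-valued variables $X_v$. If $\delta\leq\E f\leq1-\delta$ and the influences sum to at most $C$, then with probability at least $\gamma$ there is a set $T$ of at most $C'$ coordinates for which $|\E[f\mid X_T]-\E f|\geq\gamma$.
\end{theorem}

Let $k$ be as in Theorem~\ref{main}(a), and let $q_0=1-k^{-1/12}/2$. For $q\in[q_0,1]$, let $\Pi(q)$ be the probability that $H(k-1+q)$ has a perfect matching. With $d=r(k-1+q_0)\geq k$ we have
\[
\log d-(r-1)\geq k^{-13/12}/2\geq d^{-1.09},
\]
provided $k_0$ is large. So $\Pi(q_0)=\Omega(1)$ by Proposition~\ref{positive}.

Suppose for a contradiction that $\Pi(1)$ is bounded away from $1$ along a sequence of $n$'s, to which we now restrict. Choose $q=q(n)\in[q_0,1]$ with $\Pi'(q)\leq1/(1-q_0)$. Let $H=H(k-1+q)$, let $X_v$ record the choices made by $v$, and let $f$ be the indicator of having a perfect matching. (By the symmetry of $\K$ we may regard the $X_v$ as identically distributed.) Since $\Pi$ is increasing, $\E f(H)$ is bounded away from $0$ and $1$.

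Given the edges not owned by $v$, let $u_v$ be the probability that they, together with one random edge at $v$, contain no perfect matching. A matching uses at most one edge at $v$, so the conditional probability that $f=0$ is
\begin{equation}\label{fail}
u_v^{k-1}(1-q+qu_v)\in[u_v^k,u_v^{k-1}].
\end{equation}
It follows that $\Pi'(q)=\sum_v\E\,u_v^{k-1}(1-u_v)$, while the influence of $v$ is at most $2k\,\E\,u_v^{k-1}(1-u_v)$. So the influences sum to $O(1)$, and by symmetry each is $O(1/n)$. In particular Theorem~\ref{bourgain} applies. We will show that its conclusion fails.

A \emph{chain} is a sequence $\mathcal C=((v_1,e_1),\dots,(v_t,e_t))$ in which the $v_i$ are distinct, $v_i\in e_i\in\K$, and $e_i\setminus\{v_i\}$ is disjoint from $e_1\cup\dots\cup e_{i-1}$. Let $H^{\mathcal C}$ be obtained from $H$ by replacing, for each $i$, all the edges owned by $v_i$ with the single edge $e_i$.

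\begin{lemma}\label{chain}
For fixed $t$, $\pr(f(H^{\mathcal C})\neq f(H))=o(1)$, uniformly over chains $\mathcal C$ of length $t$.
\end{lemma}

\begin{proof}
We use induction on $t$, the case $t=0$ being trivial. Let $\mathcal B$ be $\mathcal C$ without its last term, let $v=v_t$, and let $\tilde H$ be $H$ with $X_v$ resampled. By induction and the bound on the influence of $v$, w.h.p.
\[
f(H^{\mathcal B})=f(H)=f(\tilde H)=f(\tilde H^{\mathcal B}).
\]
So $v$ has influence $o(1)$ on $f(H^{\mathcal B})$. By \eqref{fail}, the analogue of $u_v$ for $H^{\mathcal B}$ is then w.h.p.\ within $o(1)$ of $0$ or $1$. Hence replacing the edges owned by $v$ in $H^{\mathcal B}$ with one uniformly random edge $e\ni v$ w.h.p.\ leaves the value of $f$ equal to $f(H)$.

W.h.p.\ $(v,e)$ extends $\mathcal B$ to a chain. All such $e$, including $e_t$, are equivalent under automorphisms of $\K$ that fix $v$ and the vertices of $e_1,\dots,e_{t-1}$. The lemma follows.
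\end{proof}

\begin{lemma}\label{peel}
For fixed $C'$, w.h.p.\ every $T\subseteq V$ of size at most $C'$ is the set of owners $v_i$ of a chain formed from edges of $H$.
\end{lemma}

\begin{proof}
Expose, one at a time, the heads of the first three edges of each vertex of $T$. Call a head a \emph{collision} if it lies in $T$ or repeats an earlier head. Each head is a collision with conditional probability $O(1/n)$. So w.h.p.\ no $T$ of size at most $C'$ has more than $|T|$ collisions.

For each collision, discard its edge and the first edge having that vertex as a head. At most $2|T|$ of the $3|T|$ edges are discarded, and the heads of a remaining edge avoid both $T$ and the other exposed edges. Put such an edge last in the chain, remove its owner from $T$, and repeat.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Let $|T|\leq C'$, and let $x_T$ be a value of $X_T$ whose edges include a chain $\mathcal C$ with owner set $T$. Let $H^*$ be $H$ with $X_T$ replaced by $x_T$, so that $\E f(H^*)=\E[f\mid X_T=x_T]$. Then
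\[
f(H^{\mathcal C})\leq f(H^*)\leq\max_{\mathcal B}f(H^{\mathcal B}),
\]
where $\mathcal B$ runs over the $O(1)$ matchings (possibly empty) formed from the edges of $x_T$, each regarded as a chain. The second inequality holds because a perfect matching of $H^*$ that uses exactly the edges $\mathcal B$ from $x_T$ is contained in $H^{\mathcal B}$.

Lemma~\ref{chain} now gives $\E[f\mid X_T=x_T]=\E f+o(1)$, uniformly. By Lemma~\ref{peel}, w.h.p.\ this applies to $X_T$ for all $T$ of size at most $C'$ simultaneously, contradicting Theorem~\ref{bourgain}.
\end{proof}

\end{document}
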